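\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PV}{\operatorname{P.V.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The fractional discrete Laplacian by doubling the mesh]
{Convergence of the fractional discrete Laplacian\\ by doubling the mesh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ciaurri, Roncal, Stinga, Torrea and Varona on the uniform approximation of $(-\Delta)^su$, $0<s<1$, and its derivatives by means of
$$(-\Delta_h)^s,\quad\hbox{on}~\Z_h=h\Z,$$
when $u$ is in a H\"older space $C^{k,\beta}(\R)$. The double angle formula and the binomial series give an inequality between the operators of mesh sizes $h$ and $2h$. The error estimate follows by summing it over the coarser meshes and then over the finer ones. The discrete kernel is neither computed nor estimated, and all cases are proved at once. We also obtain the sharp growth of the constant with the number of derivatives.
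\end{abstract}

\maketitle

\section{Introduction and main results}
\label{Intro}

The fractional Laplacian on the line is the nonlocal operator
\begin{equation}
\label{eq:continuous}
(-\Delta)^su(x)=c_s\PV\int_\R\frac{u(x)-u(y)}{|x-y|^{1+2s}}\,dy,\qquad 0<s<1,
\end{equation}
where $c_s>0$ is the constant that makes its Fourier symbol equal to $|\xi|^{2s}$. A natural way to approximate it is to discretize the Laplacian first and take the fractional power afterwards. Ciaurri, Roncal, Stinga, Torrea and Varona \cite{CRSTV15,CRSTV18} estimated the error of this procedure on H\"older functions. Our purpose is to give an elementary proof of their result.

We begin with the notation. For $h>0$ and a bounded function $u_j$ on the mesh $\Z_h=\{hj:j\in\Z\}$, put
\[
D_+u_j=\frac{u_{j+1}-u_j}{h},\qquad \Delta_hu_j=\frac{u_{j+1}-2u_j+u_{j-1}}{h^2}.
\]
The \textit{fractional discrete Laplacian} is
\begin{equation}
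\label{eq:definition}
(-\Delta_h)^s=\frac1{\Gamma(-s)}\int_0^\infty\big(e^{t\Delta_h}-I\big)\,\frac{dt}{t^{1+s}}.
\end{equation}
A function $u$ on $\R$ is sampled by $(r_hu)_j=u(hj)$. For $k\in\N_0$ and $0<\beta\le1$, the space $C^{k,\beta}(\R)$ consists of the $C^k$ functions with finite norm $\sum_{i=0}^k\|u^{(i)}\|_\infty+[u]_{C^{k,\beta}}$, where
\[
[u]_{C^{k,\beta}}=\sup_{x\ne y}\frac{|u^{(k)}(x)-u^{(k)}(y)|}{|x-y|^\beta}.
\]

\begin{thm}
\label{thm:main}
Let $0<s<1$, $0<\beta\le1$ and $k\in\N_0$. Suppose that $k+\beta-2s$ is positive and not an integer, and write it as $l+\gamma$ with $l\in\N_0$ and $0<\gamma<1$. Then, for all $u\in C^{k,\beta}(\R)$ and $h>0$,
\begin{equation}
\label{eq:main}
\big\|D_+^l(-\Delta_h)^s(r_hu)-r_h\big(\tfrac{d^l}{dx^l}(-\Delta)^su\big)\big\|_{\ell^\infty}
\le C(1+l^\gamma)\,[u]_{C^{k,\beta}}\,h^\gamma,
\end{equation}
where $C$ depends only on $s$ and $\beta$. In particular, the estimate holds in these cases:
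\begin{enumerate}[(i)]
\item $u\in C^{0,\beta}(\R)$ and $2s<\beta$, with $l=0$ and $\gamma=\beta-2s$;
\item $u\in C^{1,\beta}(\R)$ and $2s<\beta$, with $l=1$ and $\gamma=\beta-2s$;
\item $u\in C^{1,\beta}(\R)$ and $\beta<2s<1+\beta$, with $l=0$ and $\gamma=\beta-2s+1$.
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.1]{CRSTV15}, whose part (iv) is the general estimate \eqref{eq:main}; see also \cite[Theorem~1.7]{CRSTV18}.

\begin{rem}[On the statement]
\label{rem:statement}
Two points in the wording of \cite{CRSTV15} need the corrections already present in \cite{CRSTV18}. First, the condition $2s<1+\beta$ in (iii) is omitted in \cite{CRSTV15}. Without it, \eqref{eq:continuous} diverges at $x=0$ for a function equal to $|x|^{1+\beta}$ near the origin. Second, the constant in (iv) cannot be independent of $k$. We show in Section~\ref{sec:complements} that the factor $1+l^\gamma$ gives its exact order of growth.
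\end{rem}

To compare different meshes, we let $\Delta_h$ act on functions on the whole line. Set $\tau_yg(x)=g(x+y)$ and $\delta_y=\tau_y-I$, so that $\Delta_h=h^{-2}(\tau_h-2I+\tau_{-h})$. We write $L_h$ for the operator \eqref{eq:definition} acting in this way, and $L=(-\Delta)^s$. Thus $(-\Delta_h)^s(r_hu)=r_h(L_hu)$. Theorem~\ref{thm:main} will be deduced from the next statement.

\begin{thm}
\label{thm:doubling}
Let $0<s<1$, $h>0$, and $g\in L^p(\R)$ with $1\le p\le\infty$.
\begin{enumerate}[(a)]
\item $L_h$ is an absolutely convergent series of translations, its symbol is
$\sigma_h(\xi)=\big|\frac2h\sin\frac{h\xi}2\big|^{2s}$, and $\|L_hg\|_p\le C_sh^{-2s}\|g\|_p$.
\item We have the doubling inequality
\begin{equation}
\label{eq:doubling}
\|L_hg-L_{2h}g\|_p\le\tfrac14\|\delta_h^2L_hg\|_p\le C_sh^{-2s}\|\delta_h^2g\|_p.
\end{equation}
\end{enumerate}
\end{thm}

The operators $L_h$ tend to $0$ as $h\to\infty$ and to $L$ as $h\to0$. Summing \eqref{eq:doubling} over $h,2h,4h,\dots$ therefore bounds $L_h$, and summing it over $h/2,h/4,\dots$ bounds $L_h-L$. Both sums are geometric.

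Let us compare this with earlier work. The argument in \cite{CRSTV15} writes $e^{t\Delta_h}$ with Bessel functions, obtains the kernel of $(-\Delta_h)^s$ from a tabulated integral, and estimates the resulting quotient of Gamma functions. It then compares the two kernels cell by cell, separately in cases (i) and (iii), and refers the general case to an iteration of (ii). The same explicit kernel underlies \cite{CRSTV18}. None of these steps is needed here. Our argument also covers directly the case $k-l=2$, which occurs when $2s>1+\beta$ and does not reduce to (i) or (iii) by differentiation.

For smooth functions other methods are available. The operator $L_h$ is the fractional centered difference of Ortigueira \cite{Ortigueira}, whose second order accuracy was shown by \c{C}elik and Duman \cite{CD}. Del Teso, Endal and Jakobsen \cite[Lemma~4.22]{DEJ} proved an $O(h^2)$ bound for $C_b^4$ functions by comparing the continuous and semidiscrete heat equations; see also \cite{CJL}. That comparison works in every dimension, while our identity is one-dimensional. On the other hand, we need no smoothing estimates and no interpolation to reach H\"older functions. For one-sided fractional differences see \cite{ADT,BKS}.

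The ingredients of our proof have classical sources. The identity between $\sigma_h$ and $\sigma_{2h}$ behind \eqref{eq:doubling} is the two-scale relation for the symmetric fractional B-splines of Unser and Blu \cite{UB}. The summation over coarser meshes is the device used for Marchaud's inequality, and reading H\"older regularity from a rate of approximation goes back to Bernstein; see \cite{DL} for both. What we add is the inequality \eqref{eq:doubling} and its use in both directions. No result from the works just mentioned is used in the proofs.

Theorem~\ref{thm:doubling} is proved in Section~\ref{sec:doubling} and Theorem~\ref{thm:main} in Section~\ref{sec:error}. Section~\ref{sec:complements}, which is not needed for either proof, treats the sharpness of the constant and unbounded functions. Throughout, $C_s$ depends only on $s$, and $C$ only on $s$ and $\beta$; their values may vary from line to line.

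\section{The doubling inequality: proof of Theorem~\ref{thm:doubling}}
\label{sec:doubling}

The operators $T=\sum_{m\in\Z}b_m\tau_{mh}$ with $\|T\|:=\sum_m|b_m|<\infty$ form a commutative Banach algebra $\mathcal A_h$, which contains $\mathcal A_{2h}$. Each such $T$ commutes with translations, preserves bounded continuous functions, and satisfies $\|Tg\|_p\le\|T\|\|g\|_p$. It is determined by its symbol $\sum_mb_me^{imh\xi}$. For example,
\[
S:=-\tfrac{h^2}4\Delta_h=\tfrac12I-\tfrac14(\tau_h+\tau_{-h})=-\tfrac14\tau_{-h}\delta_h^2
\]
has norm $1$ and symbol $\sin^2(h\xi/2)$.

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
\textit{(a).} Since $e^{t\Delta_h}=e^{-2t/h^2}\exp\big(th^{-2}(\tau_h+\tau_{-h})\big)$, we have $\|e^{t\Delta_h}\|\le1$, and hence $\|e^{t\Delta_h}-I\|\le\min\{2,4t/h^2\}$. So the integral \eqref{eq:definition} converges in $\mathcal A_h$ and $\|L_h\|\le C_sh^{-2s}$. Its symbol is given by
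\[
\frac1{\Gamma(-s)}\int_0^\infty(e^{-t\lambda}-1)\,\frac{dt}{t^{1+s}}=\lambda^s,
\qquad \lambda=\frac4{h^2}\sin^2\frac{h\xi}2.
\]

\noindent\textit{(b).} In the binomial series
\[
(1-z)^s=1-\sum_{n\ge1}a_nz^n,\qquad 0\le z\le1,
\]
all the $a_n$ are positive because $0<s<1$, and their sum is $1$ (let $z\to1^-$). By the double angle formula,
\[
\sigma_{2h}(\xi)=\sigma_h(\xi)\Big(1-\sin^2\frac{h\xi}2\Big)^s.
\]
Comparing symbols in $\mathcal A_h$, we obtain
\[
L_h-L_{2h}=\Big(\sum_{n\ge1}a_nS^{n-1}\Big)SL_h.
\]
The operator in parentheses has norm at most $1$, and $\|SL_hg\|_p=\frac14\|\delta_h^2L_hg\|_p$. This is the first inequality in \eqref{eq:doubling}. The second follows from (a), since $\delta_h$ and $L_h$ commute.
\end{proof}

\section{The error estimate: proof of Theorem~\ref{thm:main}}
\label{sec:error}

We first recall the elementary properties of $L$ that will be used; compare \cite[Section~2]{Silvestre}. By symmetry, \eqref{eq:continuous} reads
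\[
Lv(x)=c_s\int_0^\infty\frac{2v(x)-v(x+y)-v(x-y)}{y^{1+2s}}\,dy.
\]
If $v\in C^{m,\beta}(\R)$, the numerator is $O(\min\{1,y^{\min\{m+\beta,2\}}\})$ uniformly in $x$. So, when $m+\beta>2s$, the integral is dominated uniformly in $x$ and $Lv$ is bounded and continuous. For $\varphi\in C_c^\infty(\R)$ the numerator has $L^1$ norm $O(\min\{1,y^2\})$, and Fubini's theorem gives
\begin{equation}
\label{eq:duality}
L\varphi\in L^1(\R),\qquad \widehat{L\varphi}=|\xi|^{2s}\widehat\varphi,\qquad
\int_\R\varphi\,Lv=\int_\R v\,L\varphi.
\end{equation}

The H\"older hypothesis enters the estimates only through the following bound.

\begin{lem}
\label{lem:differences}
Let $v\in C^{m,\beta}(\R)$ with $m\in\{0,1,2\}$, and put $\theta=\min\{m+\beta,1\}$. Then, for all $h,H>0$,
\[
\|\delta_H^2\delta_hv\|_\infty\le4[v]_{C^{m,\beta}}\,h^\theta H^{m+\beta-\theta}.
\]
\end{lem}

\begin{proof}
Use $\|\delta_yg\|_\infty\le2\|g\|_\infty$ and $\|\delta_yg\|_\infty\le y\|g'\|_\infty$. For $m=0,1,2$, the left hand side is at most $4\|\delta_hv\|_\infty$, $2h\|\delta_Hv'\|_\infty$ and $hH\|\delta_Hv''\|_\infty$, respectively.
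\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=k-l$. Since $m+\beta=2s+\gamma\in(0,3)$, we have $m\in\{0,1,2\}$. Let $v=u^{(l)}\in C^{m,\beta}(\R)$ and $A=[u]_{C^{k,\beta}}=[v]_{C^{m,\beta}}$. The domination noted above applies to $u,u',\dots,u^{(l)}$, so $Lu\in C^l$ and $(Lu)^{(l)}=Lv$. Observe that
\[
\theta=\min\{2s+\gamma,1\}>\gamma,
\]
and that $\gamma$, the fractional part of $\beta-2s$, depends only on $s$ and $\beta$.

\smallskip
\noindent\textit{Step 1: coarser meshes.} Let $g=\delta_hv$ and $H_j=2^jh$. By Theorem~\ref{thm:doubling}(a), $\|L_{H_j}g\|_\infty\to0$ as $j\to\infty$. Hence $L_hg=\sum_{j\ge0}(L_{H_j}g-L_{2H_j}g)$, and \eqref{eq:doubling} and Lemma~\ref{lem:differences} give
\begin{equation}
\label{eq:coarse}
\|\delta_hL_hv\|_\infty\le C_s\sum_{j\ge0}H_j^{-2s}\|\delta_{H_j}^2\delta_hv\|_\infty
\le CA\,h^\theta\sum_{j\ge0}H_j^{\gamma-\theta}\le CA\,h^\gamma
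\end{equation}
for every $h>0$.

\smallskip
\noindent\textit{Step 2: finer meshes.} By \eqref{eq:doubling} and \eqref{eq:coarse},
\[
\|L_hv-L_{2h}v\|_\infty\le\tfrac12\|\delta_hL_hv\|_\infty\le CA\,h^\gamma.
\]
Apply this with $h_j=2^{-j}h$ in place of $h$ and sum over $j\ge1$. We find that $L_{h_j}v$ converges uniformly to a continuous function $F$, with $\|L_hv-F\|_\infty\le CA\,h^\gamma$.

\smallskip
\noindent\textit{Step 3: the limit is $Lv$.} Let $\varphi\in C_c^\infty(\R)$. By \eqref{eq:doubling} with $p=1$,
\[
\|L_{h_j}\varphi-L_{2h_j}\varphi\|_1\le C_sh_j^{2-2s}\|\varphi''\|_1,
\]
so $L_{h_j}\varphi$ converges in $L^1(\R)$. The limit is $L\varphi$, because the Fourier transforms $\sigma_{h_j}\widehat\varphi$ tend pointwise to $|\xi|^{2s}\widehat\varphi$. Each $L_{h_j}$ is symmetric, as its symbol is even. Thus, by \eqref{eq:duality},
\[
\int_\R\varphi F=\lim_{j\to\infty}\int_\R v\,L_{h_j}\varphi=\int_\R v\,L\varphi=\int_\R\varphi\,Lv.
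\]
Since $F$ and $Lv$ are continuous, they coincide. We have proved that
\begin{equation}
\label{eq:fine}
\|L_hv-Lv\|_\infty\le CA\,h^\gamma\qquad\text{for every }h>0,
\end{equation}
which is the theorem when $l=0$.

\smallskip
\noindent\textit{Step 4: derivatives.} For $y>0$, use \eqref{eq:coarse} and \eqref{eq:fine} with mesh size $y$ to get
\begin{equation}
\label{eq:holder}
\|\delta_yLv\|_\infty\le\|\delta_yL_yv\|_\infty+2\|Lv-L_yv\|_\infty\le CA\,y^\gamma.
\end{equation}
Let $M=\frac1h\int_0^h\tau_y\,dy$. It commutes with $L_h$, and $h^{-1}\delta_h=M\frac d{dx}$. Therefore
\[
D_+^l(-\Delta_h)^s(r_hu)=r_h\big(L_hh^{-l}\delta_h^lu\big)=r_h(M^lL_hv).
\]
Now $M^l$ is an average of translations $\tau_y$ with $0\le y\le lh$. By \eqref{eq:fine} and \eqref{eq:holder},
\[
\|M^lL_hv-Lv\|_\infty\le\|L_hv-Lv\|_\infty+\sup_{0\le y\le lh}\|\delta_yLv\|_\infty
\le CA(1+l^\gamma)h^\gamma.
\]
Restricting to $\Z_h$ gives \eqref{eq:main}.
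\end{proof}

\section{Sharpness of the constant and unbounded functions}
\label{sec:complements}

\subsection{The factor $1+l^\gamma$}
Let $l\ge1$, $h=1$, $\xi=\pi/l$ and $u(x)=\operatorname{Re}(i^{-l}e^{i\xi x})$. Since
$(e^{i\xi}-1)^l=i^{l+1}(2\sin(\xi/2))^l$, we have
\[
\delta_1^lL_1u(0)=0,\qquad (Lu)^{(l)}(0)=\xi^{l+2s},\qquad [u]_{C^{k,\beta}}\le2\xi^{k+\beta}.
\]
The left hand side of \eqref{eq:main} is therefore at least $\frac12(l/\pi)^\gamma[u]_{C^{k,\beta}}$. Letting $k\to\infty$ with $s$ and $\beta$ fixed proves the last claim of Remark~\ref{rem:statement}.

\subsection{Unbounded functions}
Only the seminorm of $u$ appears in \eqref{eq:main}, and boundedness can be removed by a cutoff, with a constant depending on $s$, $\beta$ and $k$. Suppose that $u\in C^k(\R)$ and $[u]_{C^{k,\beta}}<\infty$. So that both operators are defined, suppose also that $\int_\R|u(y)|(1+|y|)^{-1-2s}\,dy<\infty$ and that the series $L_hu$ converges absolutely at the points of $\Z_h$.

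Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put $u_R=\chi(\cdot/R)u$ and $U_R=R^{-k-\beta}u(R\,\cdot)$. Then $[U_R]_{C^{k,\beta}}=[u]_{C^{k,\beta}}$ and $\|U_R\|_{L^1(-2,2)}=O(R^{2s-k-\beta})\to0$ as $R\to\infty$. Subtracting from $U_R$ its Taylor polynomial of degree $k$ at $0$, and using the equivalence of norms on such polynomials, we get
\[
[u_R]_{C^{k,\beta}}=[\chi U_R]_{C^{k,\beta}}\le C_k\big([u]_{C^{k,\beta}}+\|U_R\|_{L^1(-2,2)}\big),
\]
where $C_k$ depends on $k$ and $\beta$. At each fixed mesh point, $\delta_h^lL_h(u-u_R)$ and $(L(u-u_R))^{(l)}$ tend to $0$ by dominated convergence. It remains to apply \eqref{eq:main} to $u_R$ and let $R\to\infty$.

\end{document}
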